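# On the Number of Features Needed by a Universal Diffractive Processor

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffractive processor maps $n$ input pixels to $m$ output pixels through $L$ layers of tunable features separated by free space. Its design rests on the rule that about $mn$ complex-valued features in total realize every $m\times n$ matrix. For two or more layers, this rule has been supported by parameter counting and simulation. We prove it for Rayleigh–Sommerfeld propagation. Let layer $\ell$ have $N_\ell\ge\max\{m,n\}$ features, and put $P=\sum_\ell N_\ell-L+1$. For arbitrary pixel layouts and almost every placement of the planes, the realizable matrices form a set of dimension exactly $\min\{mn,P\}$. If all $N_\ell\ge m+n$, then *every* matrix is realized as soon as $P\ge mn+1$, which is optimal to within one feature. For perfectly aligned square grids and almost all spacings, we show that $(1+o(1))mn$ features suffice when $L=o(\sqrt{\min\{m,n\}})$. We also determine how many amplify-and-forward relays are needed to orthogonalize a multihop network.

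## I. Introduction

Stacks of thin tunable surfaces can process a wave field as it propagates. They appear in optics as multi-plane light converters [1] and diffractive networks [2], and in wireless communications as stacked intelligent metasurfaces [3]. A basic question in all three settings is how many tunable features are needed to implement an arbitrary linear map from $n$ inputs to $m$ outputs.

Kulce, Mengu, Rivenson and Ozcan proposed the answer now in common use. In [4] they stated, for $m=n$, that layers with $N_1,\dots,N_L$ features reach a set of matrices of dimension $\min\{mn,\sum_\ell N_\ell-L+1\}$. In [5] they found numerically that about $mn$ complex-valued features synthesize a wide range of targets with negligible error. This rule, together with its phase-only version $2mn$, is an input to recent work on optical function approximation [6]. Abrardo and Garulli [7] analyzed the conditioning of the Jacobian of such stacks, mainly in the case where its rank is full. Exact factorization theorems are known for square systems whose mixers are discrete Fourier transforms [8], [9], at a depth that exceeds the parameter count by a constant factor.

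To our knowledge, the rule has not been proved for multilayer free-space processors. There are three difficulties. First, the derivation in [4] treats the matrices reachable with two layers as a linear subspace and then merges the two layers into one, but that set is not linear. Second, the propagation matrices are far from generic: once the layouts are chosen, all entries of a matrix depend on only four geometric parameters. Third, a set of full dimension need not contain every target. Álvarez-Vizoso and Barral [10] showed that unitary layered architectures can meet the parameter count and still miss simple targets.

This paper addresses all three difficulties. Its contributions are as follows.

- We prove the dimension formula of [4] for all $m,n,L$, arbitrary layouts with $N_\ell\ge\max\{m,n\}$, and almost every placement of the planes.
- When all $N_\ell\ge m+n$, we show that one feature beyond the counting bound makes every matrix exactly realizable.
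- For perfectly aligned grids on a common lattice, which is the geometry of [4], [5], we prove universality with an asymptotically optimal number of features.
- We deduce a local form of the phase-only rule and an exact criterion for multihop distributed zero-forcing.

Two techniques are borrowed. The first certifies generic solvability by a single instance, built by fixing the tunable matrices and solving for the channel. It was used for multi-relay networks by Ding, Yuan and Liew [11], and a related test appears in [12]. The second deduces surjectivity of a homogeneous map from a regular zero, and comes from pole placement by output feedback [13], [14].

*Notation:* $e_j$ is a standard basis vector, $E_{ij}=e_ie_j^T$ is a matrix unit, and $A^+$ is the Moore–Penrose inverse of $A$. The bracket $[\,\cdot\,]$ equals 1 if the enclosed statement holds and 0 otherwise. An interval $[0,k)$ consists of integers. "Almost every" refers to Lebesgue measure.

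## II. System Model

### A. Propagation Model

There are $L+2$ parallel planes. Plane $\ell$ carries a finite set $\mathcal X_\ell\subset\mathbb R^2$ of $N_\ell$ points, called its *layout*. Plane $0$ holds the $N_0=n$ inputs, and plane $L+1$ holds the $N_{L+1}=m$ outputs. The other planes are the *layers*, and their points are the *features*.

Hop $\ell$ leads from plane $\ell$ to plane $\ell+1$ across a spacing $z_\ell>0$. At wavelength $\lambda$, its matrix is the sampled Rayleigh–Sommerfeld kernel [2], [3]:

$$H_\ell(y,x)=w(|y-x|,z_\ell),\qquad w(\rho,z)=\frac{z}{r^2}\Big(\frac1{2\pi r}+\frac1{\mathrm i\lambda}\Big)e^{2\pi\mathrm i r/\lambda},\qquad r=\sqrt{z^2+\rho^2}.\tag{1}$$

Layer $\ell$ applies an arbitrary complex diagonal matrix $D_\ell$. With $H=(H_0,\dots,H_L)$ and $D=(D_1,\dots,D_L)$, the transfer matrix is

$$T(D)=H_LD_LH_{L-1}\cdots H_1D_1H_0\in\mathbb C^{m\times n}.\tag{2}$$

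A passive layer has coefficients of modulus at most one. This can be enforced by rescaling each $D_\ell$, which changes $T$ only by a positive factor. As in [5], that factor is disregarded.

A *placement* consists of the spacings and of one in-plane rotation and translation for each layout.

### B. Degrees of Freedom and Universality

Let $\mathcal A$ be the image of $T$. The number of *degrees of freedom* $\delta$ is the complex dimension of the Zariski closure of $\mathcal A$. It equals the generic rank of the differential $dT$, which is also its maximal rank. If $\delta<mn$, then $\mathcal A$ has measure zero. If $\delta=mn$, then $\mathcal A$ contains almost every matrix. We call the processor *universal* if $\mathcal A=\mathbb C^{m\times n}$.

### C. Linearization and an Upper Bound

Write $T=U_\ell D_\ell V_\ell$, where $U_\ell$ and $V_\ell$ are the products to the left and right of $D_\ell$ in (2). For a matrix $U$ with columns $u_k$ and a matrix $V$ with rows $v_k^T$, put $S(U,V)=\operatorname{span}\{u_kv_k^T\}$. Then

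$$\operatorname{im}dT=\sum_{\ell=1}^L S(U_\ell,V_\ell).\tag{3}$$

The $\ell$-th summand has dimension at most $N_\ell$, and every summand contains $T$. Evaluating at a generic $D$ gives

$$\delta\le\min\{mn,P\},\qquad P:=\sum_{\ell=1}^LN_\ell-L+1.\tag{4}$$

Thus $P\ge mn$ is necessary for universality, whatever the geometry.

## III. Universality of Multilayer Diffractive Processors

### A. Conventional Approach with One Tuned Layer

If all layers but one are frozen, then $T$ is linear in the remaining layer, and a target can be synthesized by a pseudoinverse, as in the single-layer design of [5]. This requires $mn$ features in that one layer. For $L$ equal layers, the total is about $L$ times the bound (4).

Once two layers are tuned, the problem is no longer linear. Let $L=2$, suppose that $H_0$ has rank $n$ and $H_2$ has rank $m$, and note that $H_1$ has no zero entry. Opening one feature in each layer yields any column of $H_2$ times any row of $H_0$. Hence $\mathcal A$ spans $\mathbb C^{m\times n}$, and by (4) it is not a subspace when $P<mn$.

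### B. Main Results

**Theorem 1.** *Fix a wavelength and arbitrary layouts with $N_\ell\ge\max\{m,n\}$ for $1\le\ell\le L$. The following hold for almost every placement.*

*(a) $\delta=\min\{mn,P\}$.*

*(b) If $N_\ell\ge m+n$ for $1\le \ell\le L$ and $P\ge mn+1$, then the processor is universal.*

*They also hold for almost every placement with all spacings equal, and with probability one if (1) is replaced by random matrices whose entries have a joint density.*

**Remark 1.** By (4), the threshold in (b) is optimal to within one feature. For example, take $m=n=64$ and four equal layers, as in [5]. With 1024 features per layer, $P=4093$ and almost no target is exactly realizable. With 1025 features per layer, every target is realizable for almost every placement.

**Remark 2.** Some placements must be excluded. If $L=1$, $\mathcal X_0=\mathcal X_2$ and $z_0=z_1$, then $T$ is always symmetric [4]. Theorem 1 shows that an arbitrarily small displacement of the planes removes every such obstruction.

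The next theorem needs no in-plane displacement.

**Theorem 2.** *There is an absolute constant $C$ with the following property. Let all layouts lie on one square lattice. Suppose that the input is an $a\times a$ block of lattice points, the output is a $b\times b$ block, and every layer is the same $s\times s$ block. Put $\mu=\min\{a,b\}$. If $2\le L\le\mu$ and*

$$Ls^2\ge\Big(1+C\sqrt{L/\mu}\Big)\,mn,\tag{5}$$

*then the processor is universal for almost all spacings. The same holds for almost all spacings with $z_1=\dots=z_{L-1}$.*

By (4), at least $mn$ features are necessary, so (5) is asymptotically optimal when $L=o(\mu)$.

**Corollary 1.** *Restrict the layers to phase-only coefficients. Suppose that all $N_\ell\ge2\max\{m,n\}$ and $\sum_{\ell=1}^L N_\ell\ge2mn+3L-2$. Then, for almost every placement, the realizable matrices contain a nonempty open subset of $\mathbb C^{m\times n}$.*

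*Proof.* See Appendix II-A. ∎

An open set requires at least $2mn$ phases, so the leading term is optimal. Corollary 1 is local and does not assert phase-only universality.

Equation (2) also describes $K$ source–destination pairs connected through $L$ stages of single-antenna amplify-and-forward relays, with $m=n=K$. The network is *orthogonalized* if $T$ is diagonal and invertible.

**Corollary 2.** *Let the channel coefficients have a joint density. With probability one, the network can be orthogonalized if and only if all $N_\ell\ge K$ and $\sum_{\ell=1}^L N_\ell\ge K^2-K+L$.*

*Proof.* See Appendix II-B. ∎

**Remark 3.** For $L=1$ this is the known threshold $K(K-1)+1$ [15]. The multihop problem was studied by Wagner [16]. We do not claim the equation count as new. The corollary proves that it is exact.

## IV. Proof of Theorem 1

We first reduce the theorem to the construction of one suitable tuple $H$ of unconstrained matrices. We then build that tuple one layer at a time. The lemmas are proved in Appendix I.

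### A. Regular Zeros

A *regular zero* of $H$ is a setting $D$ at which $T(D)=0$ and $dT$ is surjective.

**Lemma 1.** *Let $\mathcal R$ be the set of tuples $H$ that have a regular zero.*

*(a) Every $H\in\mathcal R$ is universal.*

*(b) $\mathcal R$ is open. It is preserved when any $H_\ell$ is multiplied on either side by an invertible diagonal matrix. If the network obtained by deleting some features has a regular zero, then $H\in\mathcal R$.*

*(c) If $\mathcal R$ meets a complex linear space $\mathcal L$ of tuples, then there is a nonzero polynomial $\Phi$ on $\mathcal L$ such that $\Phi(H)\ne0$ implies $H\in\mathcal R$.*

### B. From Arbitrary Kernels to Free Space

Partition the hops into groups. The associated *radial space* $\mathcal L$ consists of all tuples of the form $H_\ell(y,x)=h_\ell(|y-x|)$, where the $h_\ell$ are arbitrary complex functions that agree within each group.

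**Lemma 2.** *(a) Let $\rho_j\ge0$ be finitely many distinct numbers. Put $r_j=\sqrt{z^2+\rho_j^2}$, and let $\mathbb F$ be the field generated over $\mathbb C$ by $z$ and the $r_j$. Then the functions $e^{2\pi\mathrm ir_j/\lambda}$ of $z>0$ are algebraically independent over $\mathbb F$.*

*(b) A nonzero polynomial on $\mathcal L$ is nonzero at the matrices (1) for almost all spacings that agree within each group.*

**Lemma 3.** *For almost all in-plane rotations and translations, the lateral distances $|y-x|$, with $x\in\mathcal X_\ell$, $y\in\mathcal X_{\ell+1}$ and $0\le\ell\le L$, are pairwise distinct.*

When these distances are distinct, the radial space contains every tuple of matrices, even if all hops form one group.

### C. Decoupling the Layers

At the setting $D=I$, where every $D_\ell$ is the identity, each layer gives a factorization $U_\ell V_\ell$ of the same matrix $T$. We show that these factorizations can be prescribed independently.

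For $A\in\mathbb C^{m\times n}$ and $N\ge n$, define

$$\mathcal G_N(A)=\{(U,V)\in\mathbb C^{m\times N}\times\mathbb C^{N\times n}:\ UV=A,\ \operatorname{rank}V=n\}.$$

A subspace $\mathcal E\subset\mathbb C^{m\times n}$ is a *limit space* for $(N,A)$ if there is a sequence $(U^{(t)},V^{(t)})$ in $\mathcal G_N(A)$ such that every element of $\mathcal E$ is a limit of elements of $S(U^{(t)},V^{(t)})$.

**Lemma 4.** *Suppose that $N_\ell\ge m+n-\operatorname{rank}A$ and that $\mathcal E_\ell$ is a limit space for $(N_\ell,A)$, for $1\le\ell\le L$. For every subspace $\mathcal Z\subset\mathbb C^{m\times n}$, there is a tuple $H$ such that, at $D=I$,*

$$T=A,\qquad\dim(\mathcal Z+\operatorname{im}dT)\ge\dim\Big(\mathcal Z+\sum_\ell\mathcal E_\ell\Big).\tag{6}$$

**Lemma 5.** *Fix a row index $i$, and let $R_1,R_2,\dots$ be arbitrary rank-one matrices.*

*(a) If $N\ge n+1$, then the span of $A,\ E_{i1},\dots,E_{in},\ R_1,\dots,R_{N-n-1}$ is a limit space for $(N,A)$.*

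*(b) If $m=n\le N$, then the span of $I$, the $E_{ij}$ with $j\ne i$, and $R_1,\dots,R_{N-n}$ is a limit space for $(N,I)$. So is the space of diagonal matrices.*

### D. Counting Dimensions

We apply Lemma 4 with $\mathcal Z=0$. Layer $\ell$ is assigned row $i=\ell$ in Lemma 5 as long as $\ell\le m$. Any layer that is not needed is given the limit space $0$. The free matrices $R_k$ are chosen one by one as matrix units outside the span obtained so far, until that span is everything.

*Proof of (b).* Take $A=0$, which Lemma 4 permits because $N_\ell\ge m+n$, and use Lemma 5(a). If $L\ge m$, the assigned rows span $\mathbb C^{m\times n}$. If $L<m$, the sum of the limit spaces has dimension

$$\min\Big\{mn,\ Ln+\sum_\ell(N_\ell-n-1)\Big\}=\min\{mn,P-1\}=mn.$$

So some tuple has a regular zero. By Lemma 1, every tuple outside the zero set of a nonzero polynomial is universal. Lemmas 2 and 3 show that almost every placement avoids this zero set, with free or with equal spacings. A random tuple with a density avoids it almost surely.

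*Proof of (a).* By (4), it suffices to find one tuple for which $dT$ has rank $\min\{mn,P\}$ at $D=I$. A minor of that size is then a nonzero polynomial in $H$, and we conclude as in (b). Transposing (2) if necessary, assume $n\le m$.

Suppose first that $n<m$. Choose $A$ of rank $n$ with a nonzero last row. Since $N_\ell\ge m\ge n+1$, Lemmas 4 and 5(a) apply. If $L\ge m$, the assigned rows span everything. Otherwise $A$ lies outside their span, and the dimension is

$$\min\Big\{mn,\ 1+Ln+\sum_\ell(N_\ell-n-1)\Big\}=\min\{mn,P\}.$$

Suppose next that $m=n$. Take $A=I$ and use Lemma 5(b). If $L\ge n+1$, the first $n$ layers supply all off-diagonal units and the next layer supplies the diagonal. If $L\le n$, the dimension is

$$\min\Big\{n^2,\ 1+L(n-1)+\sum_\ell(N_\ell-n)\Big\}=\min\{n^2,P\}.$$

This proves Theorem 1. ∎

## V. Proof of Theorem 2

On a lattice many distances coincide, so we can no longer prescribe the matrices freely. By Lemmas 1 and 2, it suffices to exhibit radial kernels $h_0$, $h_1=\dots=h_{L-1}$ and $h_L$ for which the network has a regular zero. We choose the outer kernels to split the target into blocks. We choose the inner kernel so that each small cell of the aperture controls $L$ families of blocks.

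### A. Division into Cells

Normalize the lattice to $\mathbb Z^2$ and the layers to $[0,s)^2$, and put $e=(1,0)$. Let $q\ge L$ be a prime with $q\equiv3\pmod4$. Write each lattice point as $p=\bar p+qp'$ with $\bar p\in[0,q)^2$ and $p'\in\mathbb Z^2$. Set

$$\sigma=(\lceil a/q\rceil+1)(\lceil b/q\rceil+1)+1,\qquad J=q\lceil q/L\rceil.$$

We construct a regular zero under the assumption

$$s\ge\lceil\sqrt J\,\rceil\,q(\sigma+4).\tag{7}$$

Let $u_1,\dots,u_J$ be the vectors $(L\kappa,\kappa')$ with $0\le\kappa<\lceil q/L\rceil$ and $0\le\kappa'<q$. They lie in $[0,q)^2$, and

$$\text{the vectors }u_j+ke\ \ (1\le j\le J,\ 0\le k<L)\text{ cover all residues modulo }q.\tag{8}$$

Choose distinct corners $g_1,\dots,g_J$ in $q(\sigma+4)\cdot[0,\lceil\sqrt J\rceil)^2$, and put $Q_j=g_j+[0,q\sigma)^2$. *Cell $j$* consists of the features $Q_j$ in layer 1 and the features

$$Q_j+u_j+\{0,e,\dots,(\ell-1)e\}$$

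in each layer $\ell\ge2$. All of them lie in $g_j+[0,q\sigma+2q)^2$. By (7) the cells fit inside the layers, and features of different cells are more than $2q$ apart. We delete all other features, as Lemma 1(b) allows.

### B. Choice of the Kernels

For the input hop, put

$$h_0(|v|)=\big[\,q\text{ divides }|v|^2\,\big]\;2^{-|v|^2/(2q^2)}.$$

Define $h_L$ in the same way with base 3. Since $-1$ is not a square modulo $q$, the prime $q$ divides $|v|^2$ exactly when $v\in q\mathbb Z^2$. Expand the square in the exponent and remove the row and column factors by Lemma 1(b). This gives

$$H_0(p,x)=[\bar p=\bar x]\,2^{\langle p',x'\rangle},\qquad H_L(y,p)=[\bar y=\bar p]\,3^{\langle y',p'\rangle}.\tag{9}$$

For every inner hop, put $h_\ell(|v|)=[\,|v|\le2q\,]\,\tau^{|v|^2}$ with $\tau>0$. Different cells are then not connected by inner hops.

Consider hop $\ell$ in cell $j$. Put $u=u_j$ if $\ell=1$ and $u=0$ otherwise, and let $\omega=u+e/2$. Multiply row $\tilde p$ by $\tau^{-2\langle\omega,\tilde p\rangle}$ and column $p$ by $\tau^{2\langle\omega,p\rangle+|\omega|^2-1/4}$. The entry in position $(p+v,p)$ becomes

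$$[\,|v|\le2q\,]\;\tau^{|v-\omega|^2-1/4}.$$

As $\tau\to0$, the rescaled matrix tends to

$$H_\ell(p+v,p)=\big[\,v\in\{u,u+e\}\,\big].\tag{10}$$

By Lemma 1(b), a regular zero of the network (9)–(10) yields one for the radial network when $\tau$ is small.

### C. Construction of a Regular Zero

Write $T=H_LBH_0$, where $B=D_LH_{L-1}\cdots H_1D_1$. By (10), $B$ belongs to the space $\mathcal B$ of matrices supported on the positions

$$(p+u_j+ke,\ p),\qquad p\in Q_j,\quad 1\le j\le J,\quad0\le k<L.$$

**Lemma 6.** *If $D_1$ is invertible and $D_2,\dots,D_L$ are identity matrices, then the differential of $D\mapsto B$ maps onto $\mathcal B$.*

We next show that the linear map $B\mapsto H_LBH_0$ sends $\mathcal B$ onto $\mathbb C^{m\times n}$. Fix a cell $j$, a displacement $v=u_j+ke$, and a residue $\alpha\in[0,q)^2$. The points of $Q_j$ with residue $\alpha$ are

$$p=g_j+\alpha+q\nu,\qquad\nu\in[0,\sigma)^2.$$

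By (9), the matrix unit in position $(p+v,p)$ is sent to the matrix whose $(y,x)$ entry is

$$[\bar x=\alpha]\,[\bar y=\overline{\alpha+v}]\;\gamma(y,x)\,\xi_1^{\nu_1}\xi_2^{\nu_2},\qquad\xi_1=2^{x_1'}3^{y_1'},\quad\xi_2=2^{x_2'}3^{y_2'}.\tag{11}$$

Here $\gamma(y,x)>0$ does not depend on $\nu$.

As $x$ and $y$ range over all inputs and outputs, each of $\xi_1$ and $\xi_2$ takes at most $\sigma-1$ values. On the block where $\bar x$ and $\bar y$ are fixed, the pair $(\xi_1,\xi_2)$ determines $(y,x)$ by unique factorization. Lagrange interpolation in each variable shows that the matrices (11), as $\nu$ varies, span all matrices supported on that block. By (8), every block occurs. This proves surjectivity.

Finally, let $\sum_{i=0}^{\sigma-1}c_i\xi^i$ be a monic polynomial of degree $\sigma-1$ whose roots are all positive and include every value of $\xi_1$. Up to sign, its coefficients are elementary symmetric functions of positive numbers, so none is zero. Set

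$$D_1(p,p)=c_{\nu_1}\quad\text{for }p=g_j+\alpha+q\nu,\qquad D_\ell=I\quad\text{for }\ell\ge2.$$

Then $B(p+u_j+ke,p)=\binom{L-1}{k}c_{\nu_1}$. For fixed $j$, $k$, $\alpha$ and $\nu_2$, the sum over $\nu_1$ of the matrices (11) with these weights vanishes. Hence $T=0$. By Lemma 6 and the surjectivity just proved, this zero is regular.

### D. Choice of the Prime

Put $\eta=\sqrt{L/\mu}\le1$. By the prime number theorem in arithmetic progressions, there is a prime $q\equiv3\pmod4$ with $\sqrt{L\mu}\le q\le C_0\sqrt{L\mu}$, where $C_0$ is absolute. Then $q\ge L$, and each of $L/q$, $q/a$ and $q/b$ is $O(\eta)$. Therefore

$$\sigma+4\le\Big(\frac aq+2\Big)\Big(\frac bq+2\Big)+5=\frac{ab}{q^2}\big(1+O(\eta)\big),$$

$$\lceil\sqrt J\,\rceil\le\sqrt{q^2/L+q}+1=\frac q{\sqrt L}\big(1+O(\eta)\big).$$

The right side of (7) is thus at most $(1+O(\eta))\,ab/\sqrt L$. Since $mn=a^2b^2$, condition (5) implies (7) for a suitable absolute constant $C$. This proves Theorem 2. ∎

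## VI. Conclusion and Future Work

For almost every placement, we determined the degrees of freedom of a multilayer diffractive processor with $N_\ell\ge\max\{m,n\}$. When $N_\ell\ge m+n$, we located its universality threshold to within one feature. For aligned lattices, we showed that the same threshold holds asymptotically. Three questions remain open.

### A. The Remaining Complex-Valued Cases

Suppose that $P=mn$, or that $P>mn$ but some layer has $\max\{m,n\}\le N_\ell<m+n$. Theorem 1 then gives almost every target, and we do not know whether every target is reached. The exact threshold for aligned lattices is also open.

### B. Phase-Only Universality

Corollary 1 gives an open set of targets. A regular zero with unit-modulus coefficients would give every target up to scale. Its existence depends on inequalities among the propagation coefficients, so Lemma 1(c) does not apply.

### C. Efficiency and Conditioning

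A bounded neighborhood of a regular zero maps onto a neighborhood of the zero matrix. Hence, in Theorems 1(b) and 2, passive layers realize all targets of norm at most one with a common positive gain. Our proofs give no quantitative bound on that gain or on the conditioning studied in [7].

## Appendix I: Proofs of Lemmas 1–6

### A. Proof of Lemma 1

(a) By the implicit function theorem, $\mathcal A$ contains a neighborhood of $0$. Scaling $D_1$ scales $T$, so $\mathcal A$ is the whole space.

(b) Openness follows from the implicit function theorem with $H$ as a parameter, since surjectivity of $dT$ is an open condition. Diagonal factors next to a layer are absorbed into its $D_\ell$. Those at the input or output act as a linear automorphism of $\mathbb C^{m\times n}$. A regular zero of a subnetwork extends to one of the full network by giving the deleted features the coefficient zero.

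(c) The pairs $(H,D)$ with $H\in\mathcal L$, $T(D)=0$ and $\operatorname{rank}dT=mn$ form a constructible set. By Chevalley's theorem, its projection $\mathcal R\cap\mathcal L$ is constructible. By (b), this projection is a nonempty open subset of $\mathcal L$, so it is Zariski dense. A dense constructible set contains a nonempty Zariski open set. ∎

### B. Proof of Lemma 2

(a) We use a classical argument from differential algebra; see [17] for a far more general result. The field $\mathbb F$ is closed under differentiation and is the function field of a compact Riemann surface.

First, no nontrivial integer combination $\sum_jk_jr_j$ is constant. Regard it as a function of $\zeta=z^2$, and let $\rho$ be the smallest $\rho_j$ with $k_j\ne0$. The function extends analytically to $\zeta>-\rho^2$, and its derivative is unbounded as $\zeta\downarrow-\rho^2$.

It therefore suffices to show that functions $e^{f_k}$, where the $f_k\in\mathbb F$ have nonconstant pairwise differences, are linearly independent over $\mathbb F$. Suppose not. Take a relation of this kind with the fewest terms and divide by one of its terms. This gives

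$$1+\sum_k\phi_ke^{f_k}=0,$$

with all $\phi_k\in\mathbb F\setminus\{0\}$ and all $f_k$ nonconstant. Differentiating gives a shorter relation, so $\phi_k'+\phi_kf_k'=0$ for each $k$. Thus $df_k=-d\phi_k/\phi_k$.

The nonconstant function $f_k$ has a pole on the Riemann surface, and there $df_k$ has a pole of order at least two. A logarithmic differential has only simple poles, which is a contradiction.

(b) Coordinates on $\mathcal L$ are the values of each group's kernel at the distinct distances occurring in that group. In (1), the factor in front of the exponential is a nonzero element of $\mathbb F$. By (a), the curve $z\mapsto(w(\rho_j,z))_j$ is Zariski dense in the coordinate space of the group.

A product of Zariski dense sets is Zariski dense. A nonzero polynomial on $\mathcal L$ therefore gives a nonzero real-analytic function of the group spacings, and the zero set of such a function has measure zero. ∎

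### C. Proof of Lemma 3

Let $O_\ell$ be the rotations, and let $t_\ell$ be the difference of the translations of planes $\ell+1$ and $\ell$. The $t_\ell$ are independent variables. A squared lateral distance in hop $\ell$ has the form $|t_\ell+O_{\ell+1}y-O_\ell x|^2$.

Two such expressions from different hops are different functions, since they depend on different variables $t_\ell$. Two expressions from the same hop agree identically only if $O_{\ell+1}(y-\tilde y)=O_\ell(x-\tilde x)$ for all rotations, which forces $(x,y)=(\tilde x,\tilde y)$. Each of the finitely many coincidences is therefore the zero set of a nonzero real-analytic function. ∎

### D. Proof of Lemma 4

Linear independence persists under small perturbations. By the definition of a limit space, there are pairs $(U_\ell,V_\ell)\in\mathcal G_{N_\ell}(A)$ with

$$\dim\Big(\mathcal Z+\sum_\ell S(U_\ell,V_\ell)\Big)\ge\dim\Big(\mathcal Z+\sum_\ell\mathcal E_\ell\Big).\tag{12}$$

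The elements of $\mathcal G_N(A)$ are exactly the pairs

$$U=\begin{pmatrix}A&Y\end{pmatrix}G^{-1},\qquad V=G\begin{pmatrix}I_n\\0\end{pmatrix},\qquad G\in GL_N(\mathbb C),\quad Y\in\mathbb C^{m\times(N-n)}.$$

The parameters $(G_\ell,Y_\ell)$ of all layers form an irreducible variety, and (12) defines a nonempty Zariski open subset of it. Each condition $\operatorname{rank}U_\ell=m$ also defines a Zariski open subset, which is nonempty because $N_\ell-n\ge m-\operatorname{rank}A$. These sets intersect, so we may assume both (12) and $\operatorname{rank}U_\ell=m$ for all $\ell$.

Now $U_\ell U_\ell^+=I_m$ and $V_\ell^+V_\ell=I_n$. Put $H_0=V_1$ and $H_L=U_L$. For $1\le\ell<L$, use the standard common solution of two linear matrix equations [18]:

$$H_\ell=V_{\ell+1}V_\ell^++U_{\ell+1}^+U_\ell-U_{\ell+1}^+AV_\ell^+.$$

Since $U_\ell V_\ell=U_{\ell+1}V_{\ell+1}=A$, we get $H_\ell V_\ell=V_{\ell+1}$ and $U_{\ell+1}H_\ell=U_\ell$. So $U_\ell$ and $V_\ell$ are the partial products of this network at $D=I$, and $T=A$. Equations (3) and (12) give (6). ∎

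### E. Proof of Lemma 5

An element of $\mathcal G_N(A)$ is a decomposition $A=\sum_{k=1}^Nu_kv_k^T$ in which the $v_k$ span $\mathbb C^n$. Its space $S(U,V)$ contains every term, and hence contains $A$.

(a) Put $A'=A-\sum_kR_k$, and use

$$A=\sum_{j=1}^n(A'e_j+te_i)e_j^T-te_i\Big(\sum_{j=1}^ne_j\Big)^T+\sum_kR_k.$$

There are $N$ terms, and the right factors include a basis. As $t\to\infty$, the $j$-th term divided by $t$ tends to $E_{ij}$.

(b) Put $A_t=I-t^{-1}\sum_kR_k$, and use

$$I=\sum_{j\ne i}A_t(e_j+te_i)e_j^T+A_te_i\Big(e_i-t\sum_{j\ne i}e_j\Big)^T+\sum_kt^{-1}R_k.$$

Again there are $N$ terms, and the right factors include a basis. The span contains every $R_k$. The term indexed by $j\ne i$, divided by $t$, tends to $E_{ij}$.

For the diagonal matrices, use $I=\sum_je_je_j^T$ padded with zero terms. ∎

### F. Proof of Lemma 6

Right multiplication by an invertible diagonal matrix is an automorphism of $\mathcal B$, so we may assume $D_1=I$. By (10), different horizontal lines of a cell do not interact, and it suffices to treat one line.

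After undoing the shift $u_j$, layer $\ell$ of this line has features $1,\dots,W+\ell-1$, where $W=q\sigma$. Each hop joins $p$ to $p$ and to $p+1$ with weight one. Counting the paths through feature $t$ of layer $\ell$ gives

$$\frac{\partial B(p+k,p)}{\partial D_\ell(t,t)}=\binom{\ell-1}{t-p}\binom{L-\ell}{p+k-t},\qquad1\le p\le W,\quad0\le k<L.$$

Suppose that the functional $\sum_{p,k}Y(p,k)B(p+k,p)$ annihilates all these derivatives. Put $Y_k(\zeta)=\sum_pY(p,k)\zeta^p$. Multiplying the condition for $(\ell,t)$ by $\zeta^t$ and summing over $t$ gives

$$\sum_{k=0}^{L-1}Y_k(\zeta)\cdot\Big(\text{coefficient of }X^k\text{ in }(1+\zeta X)^{\ell-1}(1+X)^{L-\ell}\Big)=0,\qquad1\le\ell\le L.$$

For $\zeta\ne1$, the polynomials $1+\zeta X$ and $1+X$ are linearly independent. The $L$ products above then form a basis of the polynomials of degree less than $L$. Hence $Y_k(\zeta)=0$ for all $k$ and all $\zeta\ne1$, and so $Y=0$. ∎

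## Appendix II: Proofs of the Corollaries

### A. Proof of Corollary 1

Put $N_\ell'=\lfloor N_\ell/2\rfloor$. Then $N_\ell'\ge\max\{m,n\}$ and $\sum_\ell N'_\ell-L+1\ge mn$. By Section IV-D, a generic tuple $H'$ with these widths has surjective differential at $D=I$. Tuples whose entries all have modulus one are Zariski dense, so we may take $H'$ of this form.

We now use double-phase encoding [19]. Replace each feature by two copies, repeating the corresponding rows and columns of $H'$. If $N_\ell$ is odd, give one feature of that layer three copies. The new tuple again has entries of modulus one. Its transfer matrix is that of $H'$, with each coefficient replaced by the sum of the coefficients of its copies.

Give each pair the coefficients $e^{\pm\mathrm i\pi/3}$ and each triple the coefficients $1,\mathrm i,-\mathrm i$. Every sum equals 1 and has real rank two as a function of the phases. Hence the real Jacobian $M$ of $T$ with respect to the phases has rank $2mn$.

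At this fixed phase setting, $\Phi(H)=\det(MM^T)$ is a polynomial in the entries of $H$ and their conjugates. It is homogeneous under positive scaling, and it is nonzero at some tuple with entries of modulus one.

Take an in-plane placement as in Lemma 3 and a common spacing $z$. Write the entries (1) as $\beta_j(z)e^{2\pi\mathrm ir_j/\lambda}$. Both $\beta_j$ and its conjugate belong to $\mathbb F$. Suppose that $\Phi$ vanishes for all $z$. By Lemma 2(a), it then vanishes at $(\beta_j(z)\theta_j)_j$ for all $z$ and all $\theta_j$ of modulus one. As $z\to\infty$, we have $\lambda z\beta_j(z)\to-\mathrm i$. By homogeneity and continuity, $\Phi$ vanishes on all tuples with entries of modulus one, which is a contradiction.

So $\Phi$ is a nonzero real-analytic function of the spacings. Wherever it is nonzero, the phase-only map is a submersion at our setting, and its image has nonempty interior. ∎

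### B. Proof of Corollary 2

*Sufficiency.* Apply Lemmas 4 and 5(b) with $A=I$ and with $\mathcal Z$ the space of diagonal matrices. If $L\ge K$, the assigned rows contain every off-diagonal unit. If $L<K$, the assigned rows and the free matrices together can supply $\sum_\ell(N_\ell-1)\ge K^2-K$ units, so again every off-diagonal unit is obtained.

This gives a tuple with $T(I)=I$ at which the off-diagonal part of $T$ has surjective differential. By the implicit function theorem, all nearby tuples can be orthogonalized. The set $\Omega$ of orthogonalizable tuples is constructible. As in Lemma 1(c), it therefore contains a nonempty Zariski open set.

*Necessity.* An invertible $T$ requires all $N_\ell\ge K$. Suppose that $\sum_\ell N_\ell<K^2-K+L$, that is, $P\le K^2-K$.

Fix $H$ and replace $H_L$ by $GH_L$, where $G\in GL_K(\mathbb C)$. The new tuple belongs to $\Omega$ exactly when $G=\Lambda A^{-1}$ for some invertible diagonal $\Lambda$ and some invertible $A\in\mathcal A$. Scaling $\Lambda$ and $A$ together does not change $G$. By (4), these matrices $G$ form a set of dimension at most $K+P-1<K^2$, which has measure zero.

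This holds for every $H$, and replacing $H_L$ by $GH_L$ preserves null sets. By Fubini's theorem, $\Omega$ has measure zero. ∎
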